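\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\dd x}
\newcommand{\dy}{\dd y}
\newcommand{\dt}{\dd t}
\newcommand{\dxt}{\dx\dt}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Compressible fluids and bulk solids by a single limit]
{Compressible fluids and visco-elastic bulk solids:\\ existence by a single Galerkin limit}
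\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous barotropic fluid shares a container with a visco-elastic solid that undergoes large deformations and has a non-convex stored energy. Breit, Kampschulte and Schwarzacher proved, through five successive limit passages, that this system has a weak solution up to the first collision. We give a self-contained proof with one limit passage. The compactness argument needs only countably many test functions, each an explicit function of the current deformation and density, and we use these as the Galerkin basis. Fluid and solid are then transported exactly by one flow. No time discretisation, higher-order viscosity, density diffusion or artificial pressure is needed. The proof covers all adiabatic exponents $\gamma>n/2$, which in three dimensions lowers the threshold from $12/7$ to $3/2$.
\end{abstract}

\maketitle

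\section{Introduction}

When a fluid surrounds an elastic body of the same dimension, the fluid domain is one of the unknowns, and the deformation that describes it has to stay injective. At large strains the stored energy of the body cannot be convex. For incompressible fluids, Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BeKS} dealt with both difficulties by minimising movements on two time scales.

The theory of weak solutions for compressible fluids is due to Lions \cite{Li} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{Fe01,FNP}. It was extended to rigid bodies in \cite{Fe03}, to a regularised elastic body in \cite{Bo} and to elastic shells in \cite{BS}. The non-convex bulk solid was treated by Breit, Kampschulte and Schwarzacher \cite{BKS}. They remove, one after the other, two time steps, a higher-order regularisation, a diffusion of the density and an artificial pressure, drawing on several lemmas from \cite{BeKS,BS}. The closest later work we know is by Kampschulte, Muha and Trifunovi\'c \cite{KMT}. They decouple the two phases by a penalisation, so that the fluid lives on a fixed domain, and they continue the solution through contacts with a defect measure. Their scheme also has several layers and uses variational time stepping for the solid. For $n=3$ both papers require $\gamma>12/7$. Our purpose is to prove the theorem of \cite{BKS} with one approximating sequence.

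The model is as follows. The container $\Omega$ and the reference body $Q$ are bounded Lipschitz domains in $\R^n$, $n\geq2$. The boundary $\partial Q$ is the disjoint union of a free part $M$ and a part $P$ that is attached to the wall by an injective map $g:P\to\partial\Omega$. The deformation $\eta(t):Q\to\Omega$ leaves the domain $\Omega_{\eta}=\Omega\setminus\eta(\ov Q)$ to the fluid, which has density $\varrho$ and velocity $v$. The equations are
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_t\varrho+\Div(\varrho v)&=0&&\text{in }\Omega_\eta,\\
\partial_t(\varrho v)+\Div(\varrho v\otimes v)&=\Div\mathbb S(\nabla v)-\nabla p(\varrho)+\varrho f_f&&\text{in }\Omega_\eta,\\
\varrho_s\partial_t^2\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)&=f_s&&\text{in }Q.
\end{aligned}
\end{equation}
Here $\varrho_s>0$ is a constant, $E$ and $R$ are the stored energy and the dissipation potential, $p(\varrho)$ grows like $\varrho^\gamma$, and
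\[
\mathbb S(\nabla v)=\mu\big(\nabla v+\nabla v^\top-\tfrac2n\Div v\,\mathbb I\big)+\lambda\Div v\,\mathbb I,\qquad\mu,\lambda>0.
\]
Velocities and tractions agree on $\eta(M)$, the fluid sticks to the wall, and $\eta=g$ on $P$. The initial values of $\varrho,\varrho v,\eta,\partial_t\eta$ are $\varrho_0,q_0,\eta_0,\eta_1$. In short, we prove the following; Theorem~\ref{thm:main} is the precise statement.

\begin{theorem}
Let $\gamma>n/2$. For all data of finite energy, \eqref{eq:model} has a weak solution that satisfies the energy inequality and exists up to the first collision.
\end{theorem}

Suppose that one expands a single velocity field on $\Omega$ in a Galerkin basis and lets its flow move both the solid and the density. Then injectivity, the coupling of velocities and the energy balance are automatic, whether or not $E$ is convex. What is missing is compactness. To identify the pressure one tests with an inverse divergence of a truncation of $\varrho$, and to identify $DE(\eta)$ one tests with $\eta$. Neither function lies in a fixed Galerkin space.

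We therefore \emph{put these state-dependent test functions into the basis}. The energy balance survives, because the velocity is still a linear combination of test functions. The price is that the density obeys an active scalar equation. A logarithmic estimate keeps it H\"older continuous, as for the vorticity of a planar ideal fluid.

The second simplification concerns the inverse divergence. We use convolution with a kernel supported in a short cone. If the cone points away from the solid, the test function vanishes on the solid, and the motion of the interface does not enter its time derivative. One elementary estimate (Lemma~\ref{lem:small}) then gives both the equi-integrability of the pressure up to the interface and the effective viscous flux identity. It replaces the boundary layer argument of \cite{Ku,BS}, from which the exponent $12/7$ comes.

Several ingredients are borrowed. A global velocity with a total density is standard for immersed bodies, see \cite{Fe03,Bo}, and Galerkin bases that move with the geometry appear in \cite{LR}. The cone kernel is a truncation of the Bogovski\u{\i}-type operator of Oh and Tataru \cite{OT}, see also \cite{IMOT}. The logarithmic estimate is of the type used in \cite{BKM}, and Minty's method for the solid follows \cite{BeKS}. Section~\ref{sec:density} is the argument of Lions and Feireisl, written with Young measures as in \cite{LZ}. Other ways to avoid density diffusion on fixed domains are given in \cite{CMZ,CMP}. Exponents below $3/2$ have recently been reached for a fluid alone \cite{HPZ,LZ}; we do not pursue these. Apart from textbook analysis we quote only Stein's extension theorem and the DiPerna--Lions lemma.

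\section{Preliminaries}

\subsection{Assumptions}
The hypotheses on the solid are those of \cite{BKS}. Let $q>n$ and
\[
\mathcal E=\Big\{\eta\in W^{2,q}(Q;\Omega):\ E(\eta)<\infty,\ |\eta(Q)|=\int_Q\det\nabla\eta\dy,\ \eta|_P=g\Big\}.
\]

\begin{assumption}[Elastic energy]\label{ass:E}
The functional $E:W^{2,q}(Q;\R^n)\to(-\infty,\infty]$ has the following properties.
\begin{itemize}
\item[S1] It is bounded from below.
\item[S2] On each sublevel set, $\det\nabla\eta$ has a positive lower bound.
\item[S3] It is weakly lower semicontinuous.
\item[S4] Its sublevel sets in $\mathcal E$ are bounded in $W^{2,q}$.
\item[S5] It has a Fr\'echet derivative $DE$ at each point of $\mathcal E$, and $DE$ is bounded and continuous on sublevel sets.
\item[S6] Let $\eta_l\weakto\eta$ in $W^{2,q}$ with bounded energy, and put $a_l(\psi)=\langle DE(\eta_l)-DE(\eta),\psi(\eta_l-\eta)\rangle$. Then $\liminf_l a_l(\psi)\geq0$ for all $\psi\in C_c^\infty(Q;[0,1])$. If $a_l(\psi)\to0$ for all these $\psi$, then $\eta_l\to\eta$ in $W^{2,q}$.
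\end{itemize}
\end{assumption}

We write S6$'$ for S6 with the last conclusion weakened to $DE(\eta_l)\weakto DE(\eta)$. By S5, S6 implies S6$'$.

\begin{assumption}[Dissipation]\label{ass:R}
The functional $R:\mathcal E\times W^{1,2}(Q;\R^n)\to[0,\infty)$ has the following properties.
\begin{itemize}
\item[R1] $R(\eta,\cdot)$ is weakly lower semicontinuous.
\item[R2] $R(\eta,\cdot)$ is homogeneous of degree two.
\item[R3] On each sublevel set of $E$ there is $c>0$ with $R(\eta,w)\geq c\|w\|_{W^{1,2}}^2$ whenever $w|_P=0$.
\item[R4] The derivative $D_2R(\eta,w)\in(W^{1,2})'$ exists and is weakly continuous in the pair $(\eta,w)$.
\end{itemize}
\end{assumption}

Thus $\langle D_2R(\eta,w),w\rangle=2R(\eta,w)$. Sublevel sets of $E$ in $\mathcal E$ are weakly compact (Section~\ref{sec:geom}). On each of them, R4, the uniform boundedness principle and homogeneity give
\begin{equation}\label{eq:Rgrowth}
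\|D_2R(\eta,w)\|_{(W^{1,2})'}\leq C\|w\|_{W^{1,2}}.
\end{equation}

\begin{assumption}[Pressure]\label{ass:p}
We have $p\in C^1([0,\infty))$, $p(0)=0$ and $p'>0$ on $(0,\infty)$. For some $\gamma>n/2$, the quotient $p'(z)/z^{\gamma-1}$ has a finite positive limit as $z\to\infty$.
\end{assumption}

The pressure potential is $H(z)=z\int_1^zp(s)s^{-2}\dd s$. It satisfies $zH'-H=p$ and is comparable to $z^\gamma$ for large $z$. Another lower limit of integration changes the energy only by a multiple of the conserved mass.

We write $\|\cdot\|_s$ for the spatial $L^s$-norm and $[\,\cdot\,]_\kappa$ for the H\"older seminorm. We fix
\[
\kappa=1-\frac nq,\qquad\alpha=1-\frac n{2\gamma}>0,\qquad r=\frac{2\gamma}{\gamma-1},\qquad r'=\frac{2\gamma}{\gamma+1}.
\]
The Gagliardo--Nirenberg inequality on $\R^n$ reads
\begin{equation}\label{eq:GN}
\|w\|_r\leq C\|w\|_2^\alpha\|\nabla w\|_2^{1-\alpha}.
\end{equation}
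In particular $L^{r'}(\Omega)$ embeds compactly into $W^{-1,2}(\Omega)$.

\subsection{Variable domains and contact}\label{sec:geom}
By \cite[Ch.~VI, Thm.~5]{St} there is a linear extension operator $\eta\mapsto\tilde\eta$ that is bounded from $W^{k,s}(Q)$ to $W^{k,s}(\R^n)$ for all $k\geq0$ and $1\leq s\leq\infty$. We may assume that all extensions are supported in one fixed ball.

Every $\eta\in\mathcal E$ belongs to $C^{1,\kappa}(\ov Q)$ and is a local diffeomorphism in $Q$. By the area formula it is injective in $Q$, and $\eta(\partial Q)$ is a null set. If $\eta$ is not injective on $\ov Q$, then two points of $\partial Q$, not both in $P$, have the same image. In that case the free boundary touches itself or the wall.

Suppose that $\eta_l\in\mathcal E$ have bounded energy and $\eta_l\weakto\eta$. Then $\eta_l\to\eta$ in $C^1(\ov Q)$. By S2, $\eta$ is an open map of $Q$ into $\ov\Omega$, hence into $\Omega$. Moreover
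\[
\int_Q\det\nabla\eta\dy=\lim_l|\eta_l(Q)|\leq|\eta(\ov Q)|=|\eta(Q)|\leq\int_Q\det\nabla\eta\dy,
\]
since $\eta_l(Q)$ eventually lies in any neighbourhood of $\eta(\ov Q)$. Together with S3 this shows
\begin{equation}\label{eq:closed}
\eta\in\mathcal E,\qquad \mathbf 1_{\eta_l(Q)}\to\mathbf 1_{\eta(Q)}\ \text{ in }L^1.
\end{equation}

\begin{definition}\label{def:contact}
Let $\eta\in\mathcal E$ be injective on $\ov Q$. A point $x_0\in\ov\Omega$ is \emph{regular} for $\eta$ if there are an open ball $Z\subset\R^n$ and $\eps>0$ such that
\begin{itemize}
\item[(i)] $x+sz\in\Omega$ for all $x\in\ov\Omega\cap B_\eps(x_0)$, $z\in Z$ and $0<s\leq\eps$;
\item[(ii)] if $x_0=\eta(y_0)$ with $y_0\in\ov M$, then every $C^1$-curve that starts in $M\cap B_\eps(y_0)$ with initial velocity in $-\nabla\eta(y_0)^{-1}Z$ enters $Q$ immediately.
\end{itemize}
A deformation \emph{has a contact} if it is not injective on $\ov Q$ or if some point of $\ov\Omega$ is not regular.
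\end{definition}

Outside $\partial\Omega\cap\eta(\ov M)$ at most one of (i) and (ii) restricts $Z$, and it can be met because $\Omega$ and $Q$ are Lipschitz. In particular all points of $\Omega$ are regular. So there is no contact as long as the free boundary meets neither itself nor the wall, except along the rim $\eta(\ov M\cap P)$, where it has to leave the wall transversally. Absence of contact is stable under $C^1$-perturbations, as one sees by shrinking $Z$ and $\eps$.

\begin{lemma}\label{lem:cone}
Let $x_0$ be regular for $\eta$ and let $Z'\Subset Z$. For small $\eps>0$ and all $\eta'\in\mathcal E$ with $\|\eta'-\eta\|_{C^1}<\eps$ we have
\[
x+sz\in\Omega_{\eta'}\quad\text{whenever}\quad x\in\Omega_{\eta'}\cap B_\eps(x_0),\ z\in Z',\ 0<s\leq\eps.
\]
\end{lemma}

\begin{proof}
By (i) the segment from $x$ to $x+sz$ lies in $\Omega$. Suppose that it meets $\eta'(\ov Q)$. Since $\eta'(Q)$ is open and $\eta'(P)\subset\partial\Omega$, the first such point is $\eta'(y)$ with $y\in M$. For small $\eps$ this forces $x_0=\eta(y_0)$ with $y_0\in\ov M$, and $y$ is close to $y_0$ by injectivity. Follow the segment backwards from $\eta'(y)$ and apply the local inverse of $\tilde\eta'$. We get a curve that starts at $y$ with velocity $-\nabla\eta'(y)^{-1}z\in-\nabla\eta(y_0)^{-1}Z$. It enters $Q$ by (ii), so $\eta'(y)$ was not the first point.
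\end{proof}

\subsection{Weak solutions and the main theorem}
We extend $\varrho$ by zero outside $\Omega_\eta$. We extend $v$ by $\partial_t\eta\circ\eta^{-1}$ to the solid and by zero outside $\Omega$, and put $D_t=\partial_t+v\cdot\nabla$. The total density $\hat\varrho$ is defined by
\[
\int_\Omega\hat\varrho\,\varphi\dx=\int_\Omega\varrho\,\varphi\dx+\varrho_s\int_Q\varphi\circ\eta\dy\qquad\text{for all }\varphi\in C(\ov\Omega).
\]
The non-inertial terms of the momentum equation and the initial momentum act on a vector field $b$ by
\begin{align*}
\mathcal F(b)&=\int_{\Omega_\eta}\big(\mathbb S(\nabla v):\nabla b-p(\varrho)\Div b-\varrho f_f\cdot b\big)\dx\\
&\quad+\langle DE(\eta)+D_2R(\eta,\partial_t\eta),b\circ\eta\rangle-\int_Qf_s\cdot b\circ\eta\dy,\\
\ell(b)&=\int_{\Omega_{\eta_0}}q_0\cdot b\dx+\varrho_s\int_Q\eta_1\cdot b\circ\eta_0\dy.
\end{align*}
Energy, dissipation and power of the forces are
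\begin{gather*}
\mathscr E=\int_\Omega\big(\tfrac12\hat\varrho|v|^2+H(\varrho)\big)\dx+E(\eta),\qquad
\mathscr D=\int_{\Omega_\eta}\mathbb S(\nabla v):\nabla v\dx+2R(\eta,\partial_t\eta),\\
\mathscr W=\int_\Omega\varrho f_f\cdot v\dx+\int_Qf_s\cdot\partial_t\eta\dy.
\end{gather*}
The energy of the data is denoted by $\mathscr E_0$. Its kinetic part is $\mathscr K_0=\frac12\int|q_0|^2/\varrho_0\dx+\frac12\varrho_s\|\eta_1\|_2^2$.

A \emph{weak solution} on $I=(0,T_*)$ is a triple
\[
\eta\in W^{1,2}(I;W^{1,2}(Q)),\qquad v\in L^2(I;W_0^{1,2}(\Omega)),\qquad0\leq\varrho\in C_w(\ov I;L^\gamma(\Omega))
\]
with the following properties.
\begin{itemize}
\item The deformation $\eta(t)$ lies in $\mathcal E$ and has bounded energy. Moreover $\eta(0)=\eta_0$, $\partial_t\eta=v\circ\eta$, and $\varrho(t)=0$ outside $\Omega_{\eta(t)}$.
\item For all $b\in C_c^\infty([0,T_*)\times\Omega;\R^n)$,
\begin{equation}\label{eq:mom}
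\int_I\mathcal F(b)\dt-\int_I\int_\Omega\hat\varrho v\cdot D_tb\dxt=\ell(b(0)).
\end{equation}
\item For $\theta(z)=z$, and for all $\theta\in C^1$ with $\theta(0)=0$ that are constant for large $z$,
\begin{equation}\label{eq:con}
\partial_t\theta(\varrho)+\Div(\theta(\varrho)v)+\big(\varrho\theta'(\varrho)-\theta(\varrho)\big)\Div v=0
\end{equation}
holds weakly on $[0,T_*)\times\R^n$ with initial value $\theta(\varrho_0)$.
\item For all $0\leq\zeta\in C_c^\infty([0,T_*))$,
\begin{equation}\label{eq:ene}
-\int_I\zeta'\mathscr E\dt+\int_I\zeta\,\mathscr D\dt\leq\zeta(0)\mathscr E_0+\int_I\zeta\,\mathscr W\dt.
\end{equation}
\end{itemize}
Since $\partial_t(b\circ\eta)=(D_tb)\circ\eta$, \eqref{eq:mom} is the coupled momentum equation of \cite{BKS} for the pair $(b\circ\eta,b)$. Both $\varrho$ and $\hat\varrho v$ will be weakly continuous on $\ov I$. Test functions that do not vanish at $T_*$ can therefore be used in \eqref{eq:mom} and in the continuity equation, with the usual boundary term.

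\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:E}--\ref{ass:p} hold and let $0<T<\infty$. Suppose that
\begin{gather*}
\eta_0\in\mathcal E,\quad\eta_1\in L^2(Q),\quad0\leq\varrho_0\in L^\gamma(\Omega_{\eta_0}),\quad|q_0|^2/\varrho_0\in L^1(\Omega_{\eta_0}),\\
f_f\in L^2(0,T;L^\infty(\R^n)),\quad f_s\in L^2((0,T)\times Q).
\end{gather*}
\begin{itemize}
\item[(a)] There is a weak solution on $(0,T_c)$, where $T_c=T$ or $T_c$ is the first time at which $\eta$ has a contact.
\item[(b)] Suppose that \eqref{eq:ene} is required only for non-increasing $\zeta$, that is, in the form $\mathscr E(t)+\int_0^t\mathscr D\leq\mathscr E_0+\int_0^t\mathscr W$ for a.e.\ $t$. Then S6$'$ suffices in place of S6. The solution then exists on $(0,T_s)$, where $T_s=T$ or $T_s$ is the first time at which $\eta$ is not injective on $\ov Q$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) is the main theorem of \cite{BKS}, where $\gamma>\frac{2n(n-1)}{3n-2}$ is assumed. This bound equals $n/2$ for $n=2$ and is larger for $n\geq3$. Part (b) is included for two reasons.

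First, \cite{BKS} treats the fluid domain as Lipschitz before the collision and does not discuss the rim. Definition~\ref{def:contact} makes a choice here by counting a non-transversal rim as a contact. For such a rim we claim only (b).

Second, compactly supported cut-offs cannot detect concentration of $\nabla^2\eta_l$ at $\partial Q$. For the model energy of \cite{BKS}, whose leading term is a multiple of $\int_Q|\nabla^2\eta|^q$, the test in S6 gives convergence only in $W^{2,q}_{\mathrm{loc}}(Q)$. This yields S6$'$ but not the conclusion of S6 as stated, so it is part (b) that applies to this example.

Transversality of the rim and the strong conclusion of S6 enter only in the last paragraph of the proof.
\end{remark}

\subsection{The continuity equation and an inverse divergence}
Let $v$ be continuous in time with values in $C^1$, bounded in $C^{1,\kappa}$, and zero outside $\Omega$. Then the continuity equation is solved by $\dot\varrho=-\varrho\Div v$ along the flow, and \eqref{eq:con} holds for all $\theta\in C^1$. Differentiating $(\varrho(x_1)-\varrho(x_2))/|x_1-x_2|^\kappa$ along two trajectories gives
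\begin{equation}\label{eq:holder}
[\varrho(t)]_\kappa\leq[\varrho(t_0)]_\kappa+C\int_{t_0}^t\big(\|\nabla v\|_\infty[\varrho]_\kappa+\|\varrho\|_\infty[\Div v]_\kappa\big)\dd s.
\end{equation}
For rough velocities we use the following result.

\begin{lemma}[DiPerna--Lions \cite{DL}]\label{lem:DL}
Let $v\in L^2(I;W^{1,2}(\R^n))$, $B\in L^\infty(I\times\R^n)$ and $h\in L^1(I\times\R^n)$ satisfy $\partial_tB+\Div(Bv)=h$ in distributions. Then, for all $\theta\in C^1(\R)$,
\[
\partial_t\theta(B)+\Div(\theta(B)v)+\big(B\theta'(B)-\theta(B)\big)\Div v=\theta'(B)h.
\]
\end{lemma}

An initial value $B_0$ is included by setting $(B,v,h)=(B_0,0,0)$ for $t<0$.

For a kernel $J$ we write $J_s=s^{-n}J(\cdot/s)$. Given $0\leq J\in C_c^\infty(\R^n)$ with $\int J=1$ and $0<\sigma<\delta<1$, define
\begin{equation}\label{eq:K}
G(z)=zJ(z),\qquad K=\int_\sigma^\delta G_s\dd s.
\end{equation}
The kernel $K$ is smooth and supported in the truncated cone $\bigcup_{\sigma\leq s\leq\delta}s\supp J$. It is a gradient if $J$ is radial. Since $\Div G_s=-\partial_sJ_s$,
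\begin{equation}\label{eq:divK}
\Div K=J_\sigma-J_\delta.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $B$ be bounded with compact support and let $b=K*B$. Then
\[
\|b\|_\infty\leq C\delta,\qquad\|\nabla b\|_2\leq C\|B\|_2,\qquad\|\nabla b\|_\infty\leq C\log(e+[B]_\kappa).
\]
If $\partial_tB+\Div(Bv)=h$, then $\|D_tb\|_r\leq C\delta^\alpha(\|h\|_2+\|\nabla v\|_2)$. The constants depend on $J$ and on a bound for $\|B\|_\infty$, but not on $\sigma$ or $\delta$.
\end{lemma}

\begin{proof}
The first bound follows from $\|K\|_1\leq C\delta$. The second follows from Plancherel's theorem, because $|\xi||\widehat K(\xi)|\leq\int_0^\infty|\xi||\widehat G(s\xi)|\dd s\leq C$. Since $\nabla G$ has mean zero,
\[
|\nabla(G_s)*B|\leq Cs^{-1}\min\{1,s^\kappa[B]_\kappa\},
\]
and integration over $0<s<1$ gives the third. Finally,
\[
D_tb(x)=K*h(x)+\int\big((v(x)-v(x-z))\cdot\nabla\big)K(z)\,B(x-z)\dd z.
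\]
Young's inequality gives $\|G_s*h\|_r\leq Cs^{\alpha-1}\|h\|_2$. By \eqref{eq:GN} we have $\|v-v(\cdot-z)\|_r\leq C|z|^\alpha\|\nabla v\|_2$, and $\int|z|^\alpha|\nabla(G_s)|\dd z=Cs^{\alpha-1}$. It remains to integrate over $0<s<\delta$.
\end{proof}

\section{The Galerkin problem}

\subsection{The basis and the approximate system}
Fix a radial mollifier $\omega$ that is positive exactly on the open unit ball. A \emph{bump} is a function $\omega_\eps(\cdot-x)$ with rational $\eps$ and $x$. For open $U$, every function in $C_c^\infty(U)$ is a $C^2$-limit of linear combinations of bumps supported in $U$: mollify and take Riemann sums.

Fix also a smooth concave function $T_1$ with $T_1(z)=z$ for $z\leq1$ and $T_1(z)=2$ for $z\geq3$. Put $T_k(z)=kT_1(z/k)$.

A ball $U\subset\R^n$ is a \emph{chart} for $\eta\in W^{2,q}(Q)$ if $\tilde\eta$ is bi-Lipschitz on $\ov Q\cup\ov U$ and $\tilde\eta(\ov U)\subset\Omega$. We need a switch that turns a basis field off before its chart breaks down. Let $\|\eta\|_*=\|\tilde\eta\|_{W^{m,q}}$ with a fixed $m\in(1+n/q,2)$. This norm controls $\|\tilde\eta\|_{C^1}$, its $q$-th power is continuously differentiable, and bounded subsets of $W^{2,q}(Q)$ are precompact for it. Let $\Theta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A \emph{switch} for $U$ is a function
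\[
\chi(\eta)=\Theta\big(\|\eta-\xi\|_*^q/\eps\big)
\]
such that $U$ is a chart, with uniform bi-Lipschitz constant, for all $\eta\in\supp\chi$. Here $\eps>0$ is rational and $\xi$ belongs to a fixed countable dense subset of $W^{2,q}(Q)$. Being a chart is an open condition. Hence, if $U$ is a chart for $\eta$, some switch for $U$ equals $1$ on a $\|\cdot\|_*$-neighbourhood of $\eta$.

The basis consists of three countable families of vector fields $b=b[\eta,\varrho]$.
\begin{itemize}
\item[(F1)] \emph{Fixed fields.} Here $b$ is a bump supported in $\Omega$ times a coordinate vector.
\item[(F2)] \emph{Solid fields.} Let $U$ be a ball with rational centre and radius, $\chi$ a switch for $U$, $\varphi$ a bump supported in $U$, and $\beta$ a monomial times a coordinate vector. Put
\[
b=\chi(\eta)\,(\varphi\circ\tilde\eta^{-1})\,\beta\ \text{ on }\tilde\eta(U),\qquad b=0\ \text{ elsewhere}.
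\]
Then $b\circ\eta=\chi(\eta)\,\varphi\,\beta(\eta)$ on $Q$.
\item[(F3)] \emph{Fluid fields.} Let $\psi$ and $J$ be bumps, $k\in\N$ and $\delta\in(0,1)$ rational, with
$(\ov\Omega\cap\supp\psi)+s\supp J\subset\Omega$ for $0<s\leq\delta$. With $K$ from \eqref{eq:K}, put
\[
b=K*B,\qquad B=\psi\,T_k(\varrho)/k.
\]
\end{itemize}
Enumerate all these fields as $b_1,b_2,\dots$. The inner radius $\sigma$ in \eqref{eq:K} is not part of the index. At stage $N$ it has one value, smaller than each $\delta$ that occurs among $b_1,\dots,b_N$.

Each $b_i$ has compact support in $\Omega$. Let $\sigma$ be fixed and let $\eta$ range in a bounded subset of $W^{2,q}$. Then $b_i$ is bounded in $C^{1,\kappa}$ and, as an element of $C^1$, depends continuously on $(\eta,\varrho)\in W^{2,q}(Q)\times C(\ov\Omega)$. The trace $b_i\circ\eta\in W^{2,q}(Q)$ is bounded and Lipschitz in $(\eta,\varrho)$.

At stage $N$ we seek $\eta$, $\varrho$ and $c:[0,T]\to\R^N$ such that
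\begin{gather}
v=\sum_{i\leq N}c_i\,b_i[\eta,\varrho],\qquad\partial_t\eta=v\circ\eta,\qquad\partial_t\varrho+\Div(\varrho v)=0,\label{eq:G1}\\
\frac{\dot c_i}{N^2}+\frac{c_i}N+\int_\Omega\hat\varrho\,D_tv\cdot b_i\dx+\mathcal F(b_i)=0,\qquad i\leq N.\label{eq:G2}
\end{gather}
The first term in \eqref{eq:G2} makes the mass matrix
\[
A_{ij}=N^{-2}\delta_{ij}+\int_\Omega\hat\varrho\,b_i\cdot b_j\dx
\]
invertible even if the fields are linearly dependent. The second makes the resulting extra energy vanish in the limit.

For the initial values choose $0\leq\varrho_0^N\in C_c^\infty(\Omega_{\eta_0})$ with $\varrho_0^N\to\varrho_0$ in $L^\gamma$. Let $\ell_N$ be $\ell$ with $q_0$ replaced by $(\varrho^N_0/\varrho_0)^{1/2}q_0$, read as zero where $\varrho_0=0$. This function tends to $q_0$ in $L^1$. We require
\begin{equation}\label{eq:G3}
\eta(0)=\eta_0,\qquad\varrho(0)=\varrho_0^N,\qquad(Ac)_i(0)=\ell_N(b_i).
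\end{equation}
At $t=0$ the Cauchy--Schwarz inequality gives $c\cdot Ac=\ell_N(v)\leq(2\mathscr K_0)^{1/2}(c\cdot Ac)^{1/2}$. So the modified energy $\mathscr E_N=\mathscr E+|c|^2/(2N^2)$ satisfies
\begin{equation}\label{eq:E0}
\mathscr E_N(0)\leq\mathscr K_0+\int_\Omega H(\varrho_0^N)\dx+E(\eta_0)\longrightarrow\mathscr E_0.
\end{equation}

\begin{theorem}\label{thm:G}
For every $N$ there is $\sigma>0$ for which \eqref{eq:G1}--\eqref{eq:G3} has a solution on $[0,T]$ with the following properties. The deformation lies in $C^1([0,T];W^{2,q})$ and takes values in $\mathcal E$. The density is non-negative and H\"older continuous, with $\supp\varrho(t)\subset\Omega_{\eta(t)}$. The vector $c$ is absolutely continuous, and
\begin{equation}\label{eq:EN}
\frac{\mathrm d}{\mathrm dt}\mathscr E_N+\frac{|c|^2}N+\mathscr D=\mathscr W.
\end{equation}
For every fluid field $b=K*B$ among $b_1,\dots,b_N$,
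\begin{equation}\label{eq:resolved}
|\Div b-(B-J_\delta*B)|\leq1/N\quad\text{on }[0,T]\times\R^n.
\end{equation}
\end{theorem}

The next two subsections contain the proof.

\subsection{Existence for fixed \texorpdfstring{$\sigma$}{sigma}}
Along \eqref{eq:G1}, the time derivatives of the fields are functions of the state $(\eta,\varrho,c)$. For (F2) this follows from the chain rule for $\chi$ and from
\[
\partial_t(\varphi\circ\tilde\eta^{-1})=-(\partial_t\tilde\eta\circ\tilde\eta^{-1})\cdot\nabla(\varphi\circ\tilde\eta^{-1}).
\]
For (F3) it follows from
\begin{equation}\label{eq:B}
\partial_tB+\Div(Bv)=h:=\frac{T_k(\varrho)}k\,v\cdot\nabla\psi+\psi\,\frac{T_k(\varrho)-\varrho T_k'(\varrho)}k\Div v,
\end{equation}
once the divergence is moved onto $K$. Insert $D_tv=\sum_j(\dot c_jb_j+c_jD_tb_j)$ and $\partial_t\eta=v\circ\eta$ into \eqref{eq:G2}, and invert $A$. This gives an equation
\[
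\dot c=\Gamma(t,\eta,\varrho,c).
\]
Consider a subset of $\mathcal E\times C(\ov\Omega;[0,\infty))\times\R^N$ on which $E(\eta)$, $\varrho$ and $c$ are bounded. On it, $\Gamma$ is continuous in the state by S5 and R4, and $|\Gamma|\leq C(1+\|f_f(t)\|_\infty+\|f_s(t)\|_2)$.

\emph{Local existence.} Let the state at time $t_0$ be $(\eta^0,\varrho^0,c^0)$, where $\eta^0\in\mathcal E$ and $0\leq\varrho^0\in C^\kappa$ is supported in $\Omega_{\eta^0}$. Let $\mathcal M$ be the set of all
\[
(d,c)\in C\big([t_0,t_0+\tau];C(\ov\Omega)\times\R^N\big),\qquad d\geq0,
\]
within distance $1$ of $(\varrho^0,c^0)$. For small $\tau$ and $(d,c)\in\mathcal M$, the Picard--Lindel\"of theorem in $W^{2,q}(Q)$ solves
\[
\partial_t\eta=v\circ\eta,\qquad v=\sum_ic_i\,b_i[\eta,d],\qquad\eta(t_0)=\eta^0.
\]
Then $\eta(t)$ is the composition of $\eta^0$ with the flow of $v$. This flow is a diffeomorphism that fixes $\R^n\setminus\Omega$. For small $\tau$ we also have $E(\eta(t))\leq E(\eta^0)+1$ by S5. Hence $\eta(t)\in\mathcal E$.

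Let $\varrho$ solve the continuity equation with velocity $v$ and initial value $\varrho^0$. Its support moves with the same flow and so stays in $\Omega_{\eta(t)}$. Put $c^\sharp(t)=c^0+\int_{t_0}^t\Gamma(s,\eta,\varrho,c)\dd s$. The map $(d,c)\mapsto(\varrho,c^\sharp)$ is continuous. By \eqref{eq:holder} and the bound on $\Gamma$, its values are uniformly H\"older continuous in space and time. So it is compact and, for small $\tau$, maps $\mathcal M$ into itself. Schauder's theorem provides a fixed point, which solves \eqref{eq:G1}--\eqref{eq:G2}.

\emph{Energy.} Multiply \eqref{eq:G2} by $c_i$ and sum. The measure $\hat\varrho\dx$ is transported by the flow, so the inertial term gives the derivative of the kinetic energy. Moreover $\frac{\mathrm d}{\mathrm dt}\int H(\varrho)\dx=-\int p(\varrho)\Div v\dx$ and $\frac{\mathrm d}{\mathrm dt}E(\eta)=\langle DE(\eta),\partial_t\eta\rangle$. This proves \eqref{eq:EN}. Mass is conserved, so
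\[
|\mathscr W|\leq C(\|f_f\|_\infty+\|f_s\|_2)\Big(\int_\Omega\hat\varrho|v|^2\dx\Big)^{1/2}.
\]
Now S1, \eqref{eq:E0} and Gronwall's lemma yield
\begin{equation}\label{eq:bound}
\sup_t\mathscr E_N+\int\Big(\frac{|c|^2}N+\mathscr D\Big)\dt\leq C,
\end{equation}
where $C$ does not depend on $N$, $\sigma$ or the interval of existence.

\emph{Continuation.} By \eqref{eq:bound} and S4 we have $|c|\leq CN$ and $\|\eta\|_{W^{2,q}}\leq C$. Hence $\partial_t\eta$ is bounded in $W^{2,q}$, $v$ in $C^{1,\kappa}$, $\varrho$ in $C^\kappa$, and $\dot c$ in $L^2$. The state therefore converges at the end of any interval of existence. By \eqref{eq:closed}, and since the flow extends to that time, the limit is an admissible initial state. So the solution extends to $[0,T]$.

\subsection{The choice of \texorpdfstring{$\sigma$}{sigma}}
In this subsection $C_N$ denotes constants that do not depend on $\sigma$. By \eqref{eq:bound}, the part of $v$ built from (F1) and (F2) is bounded by $C_N$ in $C^{1,\kappa}$. Put $L(t)=e+[\varrho(t)]_\kappa$. For the fluid fields, $|B|\leq C_N$ and $[B]_\kappa\leq C_NL$. So \eqref{eq:divK} and Lemma~\ref{lem:kernel} give
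\[
\|\Div v\|_\infty\leq C_N,\qquad[\Div v]_\kappa\leq C_NL,\qquad\|\nabla v\|_\infty\leq C_N\log L.
\]
The first bound implies $\varrho\leq C_N$. Then \eqref{eq:holder} becomes
\[
L(t)\leq L(0)+C_N\int_0^tL\log L\dd s.
\]
Thus $L$ grows at most doubly exponentially, and $L\leq C_N$ on $[0,T]$. It follows that $|J_\sigma*B-B|\leq C_N\sigma^\kappa$. By \eqref{eq:divK}, \eqref{eq:resolved} holds once $\sigma$ is small. This proves Theorem~\ref{thm:G}.\qed

\section{The limit \texorpdfstring{$N\to\infty$}{N to infinity}}

Let $(\eta_N,v_N,\varrho_N,c^N)$ be given by Theorem~\ref{thm:G}. We write $\mathcal F_N$ for the corresponding functional $\mathcal F$, and pass to subsequences without comment.

\subsection{A priori analysis}
By \eqref{eq:bound} and R3, $\partial_t\eta_N$ is bounded in $L^2(0,T;W^{1,2})$. By S2 and S4 this bounds $\nabla v_N$ in $L^2$ on the solid, while $\mathscr D$ controls the symmetric gradient on the fluid. Korn's inequality in $W^{1,2}_0(\Omega)$ then bounds $v_N$. Altogether,
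\begin{equation}\label{eq:apriori}
\begin{gathered}
\sup_t\big(\|\eta_N\|_{W^{2,q}}+\|DE(\eta_N)\|+\|\hat\varrho_N\|_\gamma+\|\hat\varrho_N|v_N|^2\|_1+\|\hat\varrho_Nv_N\|_{r'}\big)\leq C,\\
\int_0^T\Big(\|\partial_t\eta_N\|_{W^{1,2}}^2+\|v_N\|_{W^{1,2}}^2+\frac{|c^N|^2}N\Big)\dt\leq C.
\end{gathered}
\end{equation}
Let $b=\sum_i\zeta_i(t)\,b_i[\eta_N,\varrho_N]$ be a fixed finite sum with $\zeta_i\in C_c^1([0,T))$. Multiply \eqref{eq:G2} by $\zeta_i$, integrate by parts, and use \eqref{eq:G3}. Since $c^N/N\to0$ in $L^2$, we get
\begin{equation}\label{eq:weakN}
\int_0^T\mathcal F_N(b)\dt-\int_0^T\int_\Omega\hat\varrho_Nv_N\cdot D_tb\dxt=\ell_N(b(0))+o(1),
\end{equation}
where $D_t$ refers to $v_N$.

By \eqref{eq:apriori} and the Arzel\`a--Ascoli theorem,
\begin{gather*}
\sup_t\|\eta_N-\eta\|_*\to0,\qquad\eta_N(t)\weakto\eta(t)\ \text{ in }W^{2,q}\text{ for all }t,\\
\partial_t\eta_N\weakto\partial_t\eta\ \text{ in }L^2(0,T;W^{1,2}),\qquad v_N\weakto v\ \text{ in }L^2(0,T;W_0^{1,2}).
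\end{gather*}
By \eqref{eq:closed}, $\eta(t)\in\mathcal E$ and the indicator functions of the solids converge. For continuous $\varphi$ we can pass to the limit in
\[
\int_0^T\int_Q\partial_t\eta_N\,\varphi(t,\eta_N)\det\nabla\eta_N\dy\dt=\int_0^T\int_{\eta_N(t,Q)}v_N\,\varphi\dxt,
\]
which shows $\partial_t\eta=v\circ\eta$.

Let $u_N$ be one of $\varrho_N$, $T_k(\varrho_N)$, $\hat\varrho_N$, $\hat\varrho_Nv_N$, and let $\varphi$ be a bump supported in $\Omega$. Up to an error $O(1/N)$, the function $t\mapsto\int u_N\varphi\dx$ is bounded in $W^{1,2}(0,T)$. For the first three this follows from the continuity equation. For the last it follows from \eqref{eq:G2} for the fields (F1), together with \eqref{eq:Rgrowth}. As $u_N$ is bounded in $L^\infty(0,T;L^{r'})$, it converges to some $u$ weakly in $L^{r'}$, uniformly in time. It therefore converges uniformly in $W^{-1,2}(\Omega)$, and so $u_Nv_N\weakto uv$. Applying this to the four sequences in turn gives
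\begin{equation}\label{eq:products}
\begin{gathered}
\varrho_Nv_N\weakto\varrho v,\qquad T_k(\varrho_N)v_N\weakto\ov{T_k}\,v,\\
\hat\varrho_Nv_N\weakto\hat\varrho v,\qquad\hat\varrho_Nv_N\otimes v_N\weakto\hat\varrho v\otimes v
\end{gathered}
\end{equation}
against test functions in $C^1([0,T]\times\ov\Omega)$. Here $\ov{T_k}$ is the weak limit of $T_k(\varrho_N)$, and $\hat\varrho$ is the total density of $(\eta,\varrho)$. In particular $\varrho\in C_w([0,T];L^\gamma)$ solves the continuity equation. It vanishes on the solid, because
\[
\int_{\eta(t,Q)}\varrho_N\dx\leq C\,|\eta(t,Q)\setminus\eta_N(t,Q)|^{1-1/\gamma}\to0.
\]

By \eqref{eq:products} the time integral of the total kinetic energy converges. Its solid part is weakly lower semicontinuous. So is its fluid part, as one sees by expanding $\varrho_N|v_N-v|^2\geq0$. Hence each part converges, and $\partial_t\eta_N\to\partial_t\eta$ in $L^2((0,T)\times Q)$. With \eqref{eq:GN} we obtain
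\begin{equation}\label{eq:strongeta}
\partial_t\tilde\eta_N\to\partial_t\tilde\eta\quad\text{in }L^2(0,T;L^r(\R^n)).
\end{equation}

Define $T_c\leq T_s$ from $\eta$ as in Theorem~\ref{thm:main}. From now on $I=(0,T_s)$.

\subsection{The stresses in the solid}

\begin{lemma}\label{lem:R}
We have $D_2R(\eta_N,\partial_t\eta_N)\weakto D_2R(\eta,\partial_t\eta)$ in $L^2(I;(W^{1,2})')$. For bounded $\zeta\geq0$,
\[
\liminf_N\int_I\zeta R(\eta_N,\partial_t\eta_N)\dt\geq\int_I\zeta R(\eta,\partial_t\eta)\dt.
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$ put $w_N^s=\partial_t\eta_N-(1-s)\partial_t\eta$. By \eqref{eq:strongeta} we may assume that $w_N^s(t)\to s\partial_t\eta(t)$ in $L^2$ for a.e.\ $t$. Given $\phi\in L^2(I;W^{1,2})$, let
\[
e_N=\langle D_2R(\eta_N,w_N^s)-D_2R(\eta,s\partial_t\eta),\phi\rangle.
\]
This sequence is equi-integrable on $I$ by \eqref{eq:Rgrowth}. For each $L$, its product with the indicator of $\{t:\|w^s_N\|_{W^{1,2}}\leq L\}$ tends to zero a.e.\ by R4. The remaining set has measure at most $C/L^2$. So $e_N\to0$ in $L^1(I)$, and $s=1$ gives the first claim. Since $R(\eta_N,w_N^0)\geq0$,
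\[
R(\eta_N,\partial_t\eta_N)\geq\int_0^1\langle D_2R(\eta_N,w_N^s),\partial_t\eta\rangle\dd s.
\]
The right-hand side converges in $L^1(I)$ to $\int_0^1\langle D_2R(\eta,s\partial_t\eta),\partial_t\eta\rangle\dd s=R(\eta,\partial_t\eta)$.
\end{proof}

The solid fields were put into the basis for the next lemma.

\begin{lemma}\label{lem:E}
Let $\zeta\in C_c^1(I)$, $\varphi\in C_c^\infty(\R^n)$ and $\beta\in C^\infty(\R^n;\R^n)$. Suppose that $\eta(t,\ov Q\cap\supp\varphi)\subset\Omega$ for $t\in\supp\zeta$. Then
\[
\int_I\zeta\,\big\langle DE(\eta_N),\varphi\,(\beta(\eta_N)-\beta(\eta))\big\rangle\dt\to0.
\]
\end{lemma}

\begin{proof}
For $t_0\in\supp\zeta$ the map $\tilde\eta(t_0)$ is injective with invertible gradient on $\ov Q$, so it is bi-Lipschitz near $\ov Q$. Hence every point of $\ov Q\cap\supp\varphi$ lies in a rational chart for $\eta(t_0)$. Using partitions of unity, we may assume that $\varphi$ is supported in one rational ball $U$, and that $\chi(\eta_N(t))=1$ for some switch $\chi$ for $U$, all $t\in\supp\zeta$ and all large $N$. Since $DE(\eta_N)$ is bounded, we may also assume by $C^2$-approximation that $\varphi$ is a combination of bumps and that $\beta$ is a polynomial.

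Put $w_N=\varphi\beta(\tilde\eta_N)$ and $w=\varphi\beta(\tilde\eta)$, and let
\[
\|u\|_X=\|u\|_{L^2(I;C^1)}+\|\partial_tu\|_{L^2(I;L^r)}.
\]
By \eqref{eq:strongeta}, $\|w_N-w\|_X\to0$. Given $\eps>0$, choose a finite sum $\xi=\sum_j\zeta_j(t)\varphi_j(y)$, with smooth vector-valued $\zeta_j$ and bumps $\varphi_j$ supported in $U$, such that
\[
\|w-\xi\|_X+\|w-\xi\|_{L^2(I;W^{2,q})}\leq\eps.
\]
The field $b_N=(w_N-\xi)\circ\tilde\eta_N^{-1}$ is a fixed combination of fields (F2), so $\zeta b_N$ is admissible in \eqref{eq:weakN}. It satisfies $b_N\circ\eta_N=w_N-\xi$, $\|b_N\|_{C^1}\leq C\|w_N-\xi\|_{C^1}$ and
\[
D_tb_N=\big(\partial_t(w_N-\xi)\big)\circ\tilde\eta_N^{-1}+\big((v_N-\partial_t\tilde\eta_N\circ\tilde\eta_N^{-1})\cdot\nabla\big)b_N.
\]
By \eqref{eq:apriori}, every integral in \eqref{eq:weakN} except the one with $DE$ is at most $C\|w_N-\xi\|_X$, where $C$ does not depend on $\xi$. Therefore
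\[
\limsup_N\Big|\int_I\zeta\langle DE(\eta_N),w_N-\xi\rangle\dt\Big|\leq C\eps.
\]
Replacing $\xi$ by $w$ costs another $C\eps$.
\end{proof}

\begin{corollary}\label{cor:E}
Under S6$'$, for all $b\in C_c^\infty(\Omega;\R^n)$ and $\zeta\in C^1(\ov I)$,
\[
\int_I\zeta\langle DE(\eta_N),b\circ\eta_N\rangle\dt\to\int_I\zeta\langle DE(\eta),b\circ\eta\rangle\dt.
\]
Under S6 we also have $E(\eta_N(t))\to E(\eta(t))$ for a.e.\ $t\in I$.
\end{corollary}

\begin{proof}
Let $\psi\in C_c^\infty(Q;[0,1])$ and $a_N=\langle DE(\eta_N)-DE(\eta),\psi(\eta_N-\eta)\rangle$. These functions of $t$ are bounded, and $\liminf_N a_N\geq0$ pointwise. By Lemma~\ref{lem:E} with $\varphi=\psi$ and $\beta(x)=x$, they tend to zero in distributions. Hence $a_N\to0$ in $L^1(I)$. Along a diagonal subsequence, $a_N(t)\to0$ for a.e.\ $t$ and all $\psi$ in a countable $C^2$-dense set, and thus for all $\psi$. For these $t$, S6$'$ gives $DE(\eta_N(t))\weakto DE(\eta(t))$. Under S6 we get strong convergence of $\eta_N(t)$, and with it convergence of the energy.

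It remains to show $\int_I\zeta\langle DE(\eta_N),b\circ\eta_N-b\circ\eta\rangle\dt\to0$. The integrand is bounded, so we may assume that $\zeta$ is supported in a small neighbourhood of some $t_0\in I$. Choose $\varphi$ equal to $1$ near $\eta(t_0)^{-1}(\supp b)$ with $\eta(t_0,\ov Q\cap\supp\varphi)\subset\Omega$. For $t$ near $t_0$ and large $N$, multiplication by $\varphi$ does not change $b\circ\eta_N-b\circ\eta$. Now apply Lemma~\ref{lem:E} with $\beta=b$.
\end{proof}

\subsection{The pressure and the effective viscous flux}
The fluid fields are used only through the following estimate.

\begin{lemma}\label{lem:small}
Let $b_N=K*B_N$ with $B_N=\psi T_k(\varrho_N)/k$ be a fluid field, and let $\zeta\in C_c^1(I)$. Suppose that $\supp b_N(t)\subset\Omega_{\eta_N(t)}$ for $t\in\supp\zeta$ and large $N$. Then
\[
\limsup_N\Big|\int_I\zeta\int_\Omega\big(p(\varrho_N)\Div b_N-\mathbb S(\nabla v_N):\nabla b_N\big)\dxt\Big|\leq C\delta^\alpha,
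\]
where $C$ depends on $\zeta,\psi,J$ but not on $k$ or $\delta$.
\end{lemma}

\begin{proof}
Use $\zeta b_N$ in \eqref{eq:weakN}. The solid terms and the initial term vanish. The function $h$ in \eqref{eq:B} satisfies $\|h\|_2\leq C\|v_N\|_{W^{1,2}}$ uniformly in $k$. So Lemma~\ref{lem:kernel} gives $\|b_N\|_\infty\leq C\delta$ and $\|D_tb_N\|_r\leq C\delta^\alpha\|v_N\|_{W^{1,2}}$. By \eqref{eq:apriori} the force term and the inertial term are at most $C\delta^\alpha$.
\end{proof}

A kernel that points away from the solid excludes concentrations.

\begin{lemma}\label{lem:equi}
Let $t_0\in I$ and let $x_0\in\ov\Omega$ be regular for $\eta(t_0)$. Then $p(\varrho_N)$ is equi-integrable near $(t_0,x_0)$. In particular it is equi-integrable on $I\times\Omega'$ for every $\Omega'\Subset\Omega$, and on $(0,T_c)\times\Omega$.
\end{lemma}

\begin{proof}
Take a ball $Z'$ and $\eps$ as in Lemma~\ref{lem:cone}. Choose a bump $J$ supported in $Z'$, and a bump $\psi$ supported in $B_\eps(x_0)$ with $\psi(x_0)>0$. Let $\zeta\geq0$ be supported close to $t_0$ with $\zeta(t_0)>0$. For rational $\delta<\eps$ and $k\in\N$ these data define a fluid field. Since $\supp\varrho_N(t)\subset\Omega_{\eta_N(t)}$, Lemma~\ref{lem:cone} shows that Lemma~\ref{lem:small} applies.

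Conservation of mass gives $\|B_N\|_1\leq C/k$, and $B_N$ is bounded uniformly in $k$. Hence
\[
\|J_\delta*B_N\|_\infty\leq C\delta^{-n}k^{-1},\qquad\|\nabla b_N\|_2\leq C\|B_N\|_2\leq Ck^{-1/2}.
\]
Moreover $B_N\geq\psi\mathbf 1_{\{\varrho_N\geq k\}}$. So Lemma~\ref{lem:small} and \eqref{eq:resolved} give
\[
\limsup_N\iint_{\{\varrho_N\geq k\}}\zeta\psi\,p(\varrho_N)\dxt\leq C\big(\delta^\alpha+\delta^{-n}k^{-1}+k^{-1/2}\big).
\]
Let $k\to\infty$ and then $\delta\to0$ to get the first claim. The other two follow by a covering argument. Short time intervals at the two ends are harmless, because $\sup_t\|p(\varrho_N)\|_1\leq C$.
\end{proof}

A radial kernel gives Lions' identity. A bar over an expression denotes the weak limit of that expression evaluated at $(\varrho_N,v_N)$. Let $\nu=\lambda+2\mu(1-\frac1n)$.

\begin{lemma}\label{lem:flux}
For every $k$ we have, a.e.\ in $I\times\Omega$,
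\[
\ov{p\,T_k}-\ov p\;\ov{T_k}=\nu\big(\ov{T_k\Div v}-\ov{T_k}\Div v\big).
\]
\end{lemma}

\begin{proof}
In the solid $\varrho=0$, so $\varrho_N\to0$ in $L^1$ there and both sides vanish. Now let $\supp\zeta\times\supp\psi$ lie in the open set $\{(t,x):t\in I,\ x\in\Omega_{\eta(t)}\}$, let $J=\omega$, and let $\delta$ be small. Then Lemma~\ref{lem:small} applies. Since $b_N$ is a gradient, integration by parts gives
\[
\int_\Omega\mathbb S(\nabla v_N):\nabla b_N\dx=\nu\int_\Omega\Div v_N\Div b_N\dx.
\]
With $F_N=p(\varrho_N)-\nu\Div v_N$ and \eqref{eq:resolved} we obtain
\[
\limsup_N\Big|\int_I\zeta\int_\Omega F_N\,(B_N-J_\delta*B_N)\dxt\Big|\leq C\delta^\alpha.
\]
By Lemma~\ref{lem:equi}, $F_N$ and $F_NB_N$ converge weakly in $L^1_{\mathrm{loc}}$. Also $J_\delta*B_N\to J_\delta*\ov B$ uniformly, because $B_N$ converges weakly, uniformly in time. Thus
\[
\Big|\int_I\zeta\int_\Omega\big(\ov{FB}-\ov F\,J_\delta*\ov B\big)\dxt\Big|\leq C\delta^\alpha.
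\]
Let $\delta\to0$, using dominated convergence, and then vary $\zeta$ and $\psi$.
\end{proof}

\subsection{Strong convergence of the density}\label{sec:density}
The argument of \cite{Li,Fe01} now applies. We include it for completeness. In this subsection, integrals without a domain are taken over $I\times\Omega$.

\begin{lemma}\label{lem:density}
The pair $(\varrho,v)$ satisfies \eqref{eq:con}, and $\varrho_N\to\varrho$ in $L^1(I\times\Omega)$.
\end{lemma}

\begin{proof}
\emph{Step 1: oscillations.} Let $\pi=\pi_{t,x}$ be the Young measure of $(\varrho_N)$. Write $\mathbb E$ for the integral in $(y,z)$ with respect to $\pi\otimes\pi$. Lemmas~\ref{lem:equi} and~\ref{lem:flux} give
\begin{equation}\label{eq:Dk}
D_k:=\ov{T_k\Div v}-\ov{T_k}\Div v=\frac1{2\nu}\,\mathbb E\big[(p(y)-p(z))(T_k(y)-T_k(z))\big]\geq0.
\end{equation}
We have $p'(s)\geq cs^{\gamma-1}$ for $s\geq1$, and $T_k$ is $1$-Lipschitz. So the product in brackets is at least $c|T_k(y)-T_k(z)|^{\gamma+1}-C$. Put $\Lambda_k=\mathbb E|T_k(y)-T_k(z)|^{\gamma+1}$. By the inequalities of H\"older and Jensen,
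\[
c\int\Lambda_k-C\leq\int D_k=\lim_N\int\big(T_k(\varrho_N)-\ov{T_k}\big)\Div v_N\leq C\Big(\int\Lambda_k\Big)^{\frac1{\gamma+1}}.
\]
Hence $\int\Lambda_k\leq C$. By Fatou's lemma, $\Lambda:=\mathbb E|y-z|^{\gamma+1}$ is integrable.

\emph{Step 2: renormalisation.} By \eqref{eq:products},
\[
\partial_t\ov{T_k}+\Div(\ov{T_k}\,v)=h_k:=\ov{(T_k-\varrho T_k')\Div v},
\]
with initial value $T_k(\varrho_0)$. Apply Lemma~\ref{lem:DL} with a function $\theta$ that is constant for large arguments, and let $k\to\infty$. Since $\ov{T_k}\to\varrho$ a.e., we obtain \eqref{eq:con} provided that $\theta'(\ov{T_k})h_k\to0$ in $L^1$.

For large $k$ this term vanishes outside $S_k=\{\ov{T_k}\leq k/2\}$. On $S_k$, $z\geq k$ implies $T_k(z)-\ov{T_k}\geq k/2$. So Chebyshev's inequality gives $\pi([k,\infty))\leq(2/k)^{\gamma+1}\Lambda$ on $S_k$. As $|T_k(z)-zT_k'(z)|\leq2k\mathbf 1_{\{z\geq k\}}$, we find
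\[
\int_{S_k}|h_k|\leq C\Big(k^2\int_{S_k}\pi([k,\infty))\Big)^{1/2}\leq Ck^{(1-\gamma)/2}\to0.
\]

\emph{Step 3: conclusion.} The convex function $L_k(z)=z\int_1^zT_k(s)s^{-2}\dd s$ satisfies $zL_k'-L_k=T_k$. It equals $z\log z$ for $z\leq k$ and is affine for $z\geq3k$. It is admissible in \eqref{eq:con}: subtract the linear part, and approximate $z\log z$ near zero by $z\log(z+\eps)$. Test the equations for $L_k(\varrho_N)$ and $L_k(\varrho)$ with $T_s-t$, subtract them, and let $N\to\infty$. By \eqref{eq:Dk},
\begin{align*}
\int\big(\ov{L_k}-L_k(\varrho)\big)&=\int(T_s-t)\big(T_k(\varrho)\Div v-\ov{T_k\Div v}\big)\\
&\leq T_s\int|T_k(\varrho)-\ov{T_k}|\,|\Div v|.
\end{align*}
The function $|T_k(\varrho)-\ov{T_k}|$ tends to zero a.e.\ and is dominated by $\Lambda^{1/(\gamma+1)}\in L^2$. So the right-hand side tends to zero as $k\to\infty$. The integrand on the left is non-negative, and Fatou's lemma gives $\ov{\varrho\log\varrho}=\varrho\log\varrho$. By strict convexity $\pi$ is a Dirac mass a.e., which proves the lemma.
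\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to check \eqref{eq:mom} and \eqref{eq:ene}.

Use $\zeta b$ in \eqref{eq:weakN}, with $b$ of type (F1) and $\zeta\in C_c^1([0,T_s))$. The inertial term converges by \eqref{eq:products}. The viscous term converges because, by \eqref{eq:closed},
\begin{equation}\label{eq:visc}
\mathbf 1_{\Omega_{\eta_N}}\nabla v_N\weakto\mathbf 1_{\Omega_\eta}\nabla v\quad\text{in }L^2(I\times\Omega).
\end{equation}
The pressure term converges by Lemmas~\ref{lem:equi} and~\ref{lem:density} and Vitali's theorem. The solid stresses converge by Corollary~\ref{cor:E} and Lemma~\ref{lem:R}, as $b\circ\eta_N\to b\circ\eta$ in $C^1(\ov Q)$ uniformly in time. The forces and $\ell_N$ converge as well. Linear combinations of the fields $\zeta b$ are $C^2$-dense among the test functions, so \eqref{eq:mom} holds on $(0,T_s)$.

Next multiply \eqref{eq:EN} by $0\leq\zeta\in C_c^\infty([0,T_s))$, integrate, and drop the term $|c^N|^2/N$. The initial energy is controlled by \eqref{eq:E0}. The dissipation is lower semicontinuous by \eqref{eq:visc} and Lemma~\ref{lem:R}. The power of the forces and the kinetic energy converge by \eqref{eq:apriori} and \eqref{eq:products}. The extra energy $|c^N|^2/(2N^2)$ tends to zero in $L^1(I)$ by \eqref{eq:apriori}. This leaves
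\[
-\int_I\zeta'\Big(\int_\Omega H(\varrho_N)\dx+E(\eta_N)\Big)\dt.
\]
If $\zeta'\leq0$, this term is lower semicontinuous by Lemma~\ref{lem:density}, S3 and Fatou's lemma. This proves (b).

For (a), let $\zeta$ be supported in $[0,T_c)$. Since $|H|\leq C(1+p)$, Lemmas~\ref{lem:equi} and~\ref{lem:density} give $H(\varrho_N)\to H(\varrho)$ in $L^1((0,T_c)\times\Omega)$. Under S6, Corollary~\ref{cor:E} gives $E(\eta_N)\to E(\eta)$ boundedly a.e. So the remaining term converges whatever the sign of $\zeta'$, and \eqref{eq:ene} follows.\qed

\begin{remark}
If the forces are given for all $t>0$ and are locally square integrable in time, apply Theorem~\ref{thm:G} on $[0,N]$ and take a diagonal subsequence. The resulting solution exists for all time unless a contact occurs.
\end{remark}

\end{document}
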